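# Regular Grammars and Exponential Recognizers for Graphs of Bounded Clique-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular graph grammar is a context-free grammar whose rules guarantee that its language is recognizable. Such grammars are known to capture all recognizable sets in a few sparse classes, such as the graphs of tree-width 2, and a singly exponential translation into finite algebras is known for series-parallel graphs.

We extend both results to graphs of any bounded clique-width. We call a grammar regular if it satisfies a graph version of Chomsky's non-self-embedding condition, which can be tested in polynomial time for each width. These grammars generate exactly the recognizable (equivalently, CMSO-definable) sets of bounded clique-width. For each bound on the clique-width, a single rule format suffices, and the grammars in a fixed format have recognizers of singly exponential size. Their intersection and inclusion problems are EXPTIME-complete.

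## 1 Introduction

The recognizable sets of graphs are those that can be evaluated in finite algebras. They are closed under boolean operations, and the inclusion of a context-free set in a recognizable one is decidable [14]. Finite algebras, however, are large and awkward to write. Grammars are concise, but already for words one cannot decide whether their languages are recognizable or included in one another. Right-linear grammars reconcile the two descriptions for words, and Courcelle [12] introduced the first regular graph grammars with the same aim.

Bozga, Iosif and Zuleger found regular grammars for all recognizable sets of tree-width at most 2 [5]. For series-parallel (SP) graphs, they then showed that a regular grammar of size $n$ has a recognizer with $2^{O(n^9)}$ elements [6]. Their grammars follow the canonical decomposition of SP-graphs. They leave open whether the theory extends to larger tree-width, and what the translation into algebras would cost there.

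We treat both questions for all classes of bounded clique-width. These include dense graphs and, through incidence graphs, all classes of bounded tree-width. Every context-free set of graphs has bounded clique-width, so this is the widest setting in which the questions arise.

**Contributions.** Chomsky [9] proved that a word language is regular if and only if it has a grammar without derivations $x\Rightarrow^* uxv$ in which $u$ and $v$ are both nonempty. In such a derivation, one recursion grows two unrelated parts of the word. Our regular grammars forbid the same behaviour on graphs (Definition 3). We prove the following.

1. A set of graphs is generated by a regular grammar if and only if it is recognizable and has bounded clique-width (Theorems 2 and 4).
2. A rule format guarantees recognizability if and only if it is regular (Corollary 1). For each $k$, one regular format covers all recognizable sets of clique-width at most $k$ (Theorem 4).
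3. A grammar of size $n$ in a fixed regular format has a recognizer of size $2^{n^{O(1)}}$, computable in exponential time (Theorem 5). Intersection and inclusion are in EXPTIME, with a matching lower bound (Theorem 6).

The regular SP-grammars of [6] form one such format (Example 2). Some restriction like a fixed format is needed in item 3, because even non-recursive word grammars can be doubly exponentially smaller than deterministic automata [17]. The degree of our polynomial depends on the format, and we do not improve the exponent 9 for SP-graphs.

**Related work.** Besides [5, 6, 12], regular grammars are known for bounded embeddable tree-width [8]. Algebras extending the SP-algebra to two classes of tree-width 3 appear in [7].

Recognizability coincides with definability in Counting Monadic Second-Order logic (CMSO) for bounded tree-width [3], for bounded linear clique-width [1] and, by a recent preprint of Siebertz [18], for bounded clique-width. We use his decomposition theorem to show that recognizable sets have regular grammars. No proof outside Section 4 depends on it. Definable decompositions were used in a similar way by Iosif and Zuleger [15] to characterize the definable context-free sets of bounded tree-width.

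Our crossing number is close to the alternation measure of Bojańczyk and Pilipczuk [4]. Comparing a graph and a tree through the complexity of their cuts is the viewpoint of Bojańczyk and Ohlmann [2]. Representing inner nodes by leaves is a standard device, see [13]. The last step of our exponential bound uses the count of products of linear terms from [6].

**Definitions.** We write $[k]=\{1,\dots,k\}$. Graphs are finite, simple, undirected and, unless stated otherwise, nonempty. Their vertices carry labels from a fixed finite alphabet $\Sigma$. Adjacency is written $u\sim v$. Trees are rooted and unordered.

## 2 Graphs of Bounded Clique-Width

A *$k$-graph* is a graph with a colouring $\mathrm{col}:V\to[k]$. Its *sort* is the set of colours that it uses. The operations of *width* $k$ are:

- the constant $(a,i)$, a single vertex with label $a$ and colour $i$;
- the recolouring $\rho_f$, for $f:[k]\to[k]$;
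- the join $G\otimes_S G'$, for a symmetric $S\subseteq[k]^2$. It adds to the disjoint union every edge $uv$ with $u$ in $G$, $v$ in $G'$ and $(\mathrm{col}(u),\mathrm{col}(v))\in S$.

Each join is associative and commutative. We denote by $\mathcal G_k$ the algebra generated by these operations.

In a *parse tree* of width $k$, the leaves are labelled by constants, and each inner node has a label $(f,S)$ and at least two children. The *value* of an inner node is $\rho_f(G_1\otimes_S\dots\otimes_S G_r)$, where the $G_i$ are the values of its children. The vertices of the value of a tree are thus its leaves. A set of graphs has bounded clique-width if and only if, for some $k$, all its members are values of parse trees of width $k$, ignoring colours [1].

An *environment* for $m$-graphs is a possibly empty graph $K$ with a set $N(v)\subseteq[m]$ for each vertex $v$. For an $m$-graph $H$, the graph $K[H]$ is the disjoint union of $K$ and $H$, with an edge from each $v$ in $K$ to each vertex of $H$ whose colour is in $N(v)$.

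The *order* of a vertex set $X$ in a graph $G$ is the number of distinct neighbourhoods that the vertices of $X$ have outside $X$. A nonempty $X$ has order at most $m$ exactly when $G=K[H]$ for an $m$-graph $H$ with vertex set $X$.

**Definition 1.** Let $L$ be a set of graphs. For $m$-graphs, write $H\equiv_L H'$ if $K[H]\in L\Leftrightarrow K[H']\in L$ for all environments $K$. The set $L$ is *recognizable* if $\equiv_L$ has finitely many classes for each $m$. A *recognizer of width $m$* for $L$ is a homomorphism from $\mathcal G_m$ to a finite algebra, with an accepting set whose inverse image consists of the graphs that lie in $L$.

The relation $\equiv_L$ is a congruence, and this is the usual notion of recognizability for vertex replacement [1, 14].

We need two standard facts from logic. Fix a quantifier rank and, for CMSO, a bound on the moduli. The *type* of a structure is the set of sentences within these bounds that it satisfies. There are finitely many types.

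- **(L1)** The type of a disjoint union, of a quantifier-free redefinition of the relations, or of the fusion of two constants is computable from the types of the arguments [14, 16]. In particular, the type of $K[H]$, also with set parameters and distinguished vertices, is determined by the types of $K$ and $H$.
- **(L2)** Each CMSO-definable set of trees is accepted by a *counting automaton* [11]. This is a deterministic bottom-up automaton whose transition depends on the node label and on the number of children in each state. Two such numbers are not distinguished if they are both at least a threshold $\theta$ and congruent modulo a period $\pi$.

In a parse tree of fixed width, the adjacency of two leaves and the colour of a leaf at an ancestor are MSO-definable.

## 3 Recognizability of Regular Languages

### 3.1 Regular Grammars

**Definition 2.** A *grammar* $\Gamma$ of width $k$ has finitely many nonterminals, some of which are axioms, and finitely many rules of the forms
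$$x\to(a,i)\qquad\text{and}\qquad x\to\rho_f\big(y_1\otimes_S\dots\otimes_S y_r\otimes_S(z_1^{\ell_1})^*\otimes_S\dots\otimes_S(z_s^{\ell_s})^*\big),$$
where $r\ge2$, $s\ge0$ and $\ell_j\ge1$. The positions of the $y_i$ are the *plain slots* of the rule, and those of the $z_j$ are its *starred slots*.

Each nonterminal has a sort. In the first form, the sort of $x$ is $\{i\}$. In the second, it is the union of the $f$-images of the sorts of the $y_i$, and it contains the $f$-images of the sorts of the $z_j$.

A *derivation* is a parse tree annotated as follows. Each node carries a rule that agrees with its label. Each edge carries a slot of the rule at its upper end, whose nonterminal is the left-hand side of the rule at its lower end. At each node, every plain slot is used once, and the slot of $z_j$ is used a multiple of $\ell_j$ times. Every graph derived from a nonterminal has the sort of that nonterminal.

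Let $T(\Gamma)$ be the set of parse trees derived from axioms, and $L(\Gamma)$ the set of their values without colours. A starred slot abbreviates a periodic rule $p\to p\otimes_S z^{\ell}$, as used in [5, 6], so $L(\Gamma)$ is context-free. The size of a grammar counts the exponents in unary. We assume that every nonterminal is productive and reachable from an axiom.

A *loop* $C$ is a derivation from a nonterminal $x$ in which one non-root leaf, the *hole*, is left as $x$. We write $C^j$ for $j$ copies of $C$, each substituted into the hole of the previous one. The loop *splits* if its vertices can be partitioned into nonempty sets $A$ and $B$ with the following property. For all $u\in A$, $v\in B$ and $j\geq1$, either all copies of $u$ in $C^j$ are adjacent to all copies of $v$, or none are.

**Definition 3.** A grammar is *regular* if:

- **(R1)** no nonterminal in a starred slot of a rule with join $\otimes_S$ derives a graph of the form $G\otimes_S G'$;
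- **(R2)** no loop splits.

For words encoded as paths, a derivation $x\Rightarrow^*uxv$ with nonempty $u,v$ is a loop that splits into $u$ and $v$.

Splitting can be checked on one copy of the loop. Let $\mathrm{col}(u)$ be the colour of $u$ at the root of $C$, and let $g$ be the composition of the recolourings from the hole to the root. Let $N(v)$ be the set of colours in the hole to which $v$ becomes adjacent. A copy of $u$ lying $j+1$ levels below a copy of $v$ is adjacent to it exactly when $g^j(\mathrm{col}(u))\in N(v)$. Hence $(A,B)$ splits $C$ if and only if
$$u\sim v\iff g^j(\mathrm{col}(u))\in N(v)\qquad\text{for all }j\ge0\text{ and all }u,v\text{ in different parts.}\tag{1}$$

We describe rule formats by grammars too. A grammar $\Gamma$ *conforms* to a grammar $U$ of the same width, called its *format*, if each tree of $T(\Gamma)$ belongs to $T(U)$ up to a change of vertex labels.

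**Proposition 1.** For fixed width, regularity is decidable in polynomial time. So is conformance to a fixed format.

*Proof.* In (1) it suffices to take $j<k$, so splitting is an MSO property of parse trees with one hole. Having a value of the form $G\otimes_SG'$ is an MSO property, and membership in $T(U)$ up to vertex labels is a CMSO property. By (L2), all three are tested by fixed counting automata.

A least fixed point iteration computes the states that such an automaton reaches on the trees derived from each nonterminal. Each step is a computation in a fixed finite commutative monoid. To examine the loops at $x$, add a temporary rule from $x$ to the hole. ∎

**Example 1.** With one colour, write $\oplus$ for disjoint union and $\otimes$ for complete join. Cographs are generated by
$$x\to y\oplus y\oplus y^*,\qquad y\to x\otimes x\otimes x^*,\qquad x\to(a,1),\qquad y\to(a,1).$$
The graphs derived from $y$ are connected, as are the complements of those derived from $x$. This gives (R1).

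Every loop has a vertex $u$ that branches off the path to the hole at a union, and a vertex $v$ that branches off at a join. For any such pair, a copy of $v$ is adjacent to the lower copies of $u$ but not to the higher ones. So $u$ and $v$ lie in the same part of any split, and (R2) follows.

**Example 2.** Encode an SP-graph by subdividing each $a$-edge with three vertices labelled *tail*, $a$ and *head*, and deleting the source and the target. Give colour 1 to the former neighbours of the source, colour 2 to those of the target, and colour 3 to the rest. Parallel composition becomes $\otimes_\emptyset$. Serial composition becomes a fixed term of width 5 that creates a *middle* vertex.

A regular SP-grammar [6] has two kinds of nonterminals, $p$ and $s$, and rules
$$p\to p\parallel s^\ell,\quad p\to s_1\parallel\dots\parallel s_r\ (r\ge2),\quad s\to p\circ s',\quad s\to p\circ p',\quad p\to a,\quad s\to a.$$
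Turn the rules of the first form into starred slots of the rules of the second form. The result has quadratic size. It conforms to the translation $U_{SP}$ of the grammar that has one nonterminal of each kind, $\ell=1$ and $r=2$.

This format is regular. The encodings derived from $s$ are connected, which gives (R1). Every edge of an encoding has an end of degree at most 2, so the copies of the two parts of a split loop would have no edges between them.

Follow the path to the hole in a power of a loop. Each serial composition replaces the current source or target by its middle vertex, and the other operand links the new terminal to the old one. If a target is replaced, the path enters a $p$-nonterminal, whose other parallel branches link the current source and target. So all middle vertices on the path lie in one part. Every other vertex has a copy connected to one of them, which gives (R2).

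### 3.2 Cuts of a Parse Tree

Let $X$ be a set of leaves of a tree $t$. The *crossing number* $\mathrm{cr}(t,X)$ is the maximum number of node-disjoint paths in $t$ from $X$ to leaves outside $X$. By Menger's theorem, it is also the least size of a set of nodes that meets all such paths.

A set of parse trees is *tame* if for each $m$ there is a bound on $\mathrm{cr}(t,X)$, valid for all its trees $t$ and all sets $X$ of order at most $m$ in the value of $t$.

**Theorem 1.** For a grammar $\Gamma$ of width $k$, the following are equivalent:

1. $\Gamma$ is regular;
2. $T(\Gamma)$ is tame;
3. the sets of order at most $k^22^k$ have bounded crossing number in the trees of $T(\Gamma)$.

*Proof.* "1 ⇒ 2". Consider a derivation $t$ and a set $X$ of order at most $m$. The *class* of a vertex consists of its side, in or outside $X$, and its neighbourhood on the other side. There are at most $m+2^m$ classes.

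The *state* of a node consists of its nonterminal and the set of pairs (colour, class) that occur in its value. The number of states is at most some $h$ depending only on $\Gamma$ and $m$. Call a node *mixed* if its value has vertices on both sides.

*(a) Mixed siblings in starred slots have distinct states.* Suppose that two have the same state. Take $u\in X$ and $v\notin X$ below the first, and take $v'$ below the second with the colour and class of $v$. Then
$$u\sim v\iff u\sim v'\iff(\mathrm{col}(u),\mathrm{col}(v))\in S,$$
where $\otimes_S$ is the join of the parent. So the value of the first sibling violates (R1). It follows that each node has at most $d$ mixed children, where $d$ is $h$ plus the largest number of plain slots in a rule.

*(b) If a node $x$ and a proper descendant $x'$ have the same state, then all vertices of the loop $C$ between them are on one side.* Let $u$ be a vertex of $C$. The pair $(\mathrm{col}(u),\mathrm{class}(u))$ occurs at $x$. Every pair occurring at $x$ occurs at $x'$, and a pair $(i,\kappa)$ at $x'$ gives the pair $(g(i),\kappa)$ at $x$. So for each $j$, some vertex $u_j$ of the value of $x'$ has the class of $u$ and the colour $g^j(\mathrm{col}(u))$. For a vertex $v$ of $C$ on the other side,
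$$u\sim v\iff u_j\sim v\iff g^j(\mathrm{col}(u))\in N(v).$$
If both sides met $C$, it would split by (1).

Now take disjoint paths from $X$ to leaves outside $X$. Let $Z$ be the set of their top nodes, closed under least common ancestors. With the ancestor order, $Z$ is a tree. The children of $x$ in $Z$ lie below distinct mixed children of $x$ in $t$, so there are at most $d$ of them.

Let $x_1,x_2,\dots$ be a descending chain in $Z$. If $x_i$ and $x_{i+1}$ are both tops, then the path with top $x_i$ avoids the subtree of $x_{i+1}$. Otherwise, one of the two nodes has entire paths below two different children. In both cases, some entire path lies below $x_i$ and outside the subtree of $x_{i+2}$. By (b), the nodes $x_1,x_3,x_5,\dots$ have distinct states. Thus chains have at most $2h$ nodes, and $\mathrm{cr}(t,X)\le d^{2h}$.

"2 ⇒ 3" is immediate.

"3 ⇒ 1". Suppose that a starred slot with exponent $\ell$ derives $G\otimes_SG'$. In a derivation that uses its rule, add $j\ell$ children with this value in that slot. Let $X$ be the union of the new copies of $G$. The neighbours outside $X$ of a vertex of $X$ depend only on its colour in $G$, so $X$ has order at most $k$. Its crossing number is at least $j\ell$.

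Suppose next that $(A,B)$ splits a loop $C$. Insert $C^j$ into a derivation, and let $X$ be the union of the copies of $A$. For a copy of $u\in A$:

- its neighbours in the copies of $B$ are determined by $\mathrm{col}(u)$, by (1);
- its neighbours above $C^j$ are determined by its colour at the root of $C^j$;
- its neighbours in the hole of $C^j$ are determined by a subset of $[k]$.

So $X$ has order at most $k^22^k$. Each copy of $C$ contains a path from $A$ to $B$ that avoids its hole, so the crossing number is at least $j$. ∎

In particular, a grammar that conforms to a regular format is regular.

### 3.3 The Recognizer of a Regular Set

Fix a regular format $U$ of width $k$ and a number $m$. Let $\Gamma$ be a grammar of size $n$ that conforms to $U$; one may take $U=\Gamma$. Here and in Section 5, *bounded* means at most a constant depending only on $U$, $m$ and $\Sigma$.

We first distribute the edges of a derivation among its leaves. At each inner node, mark one lower edge as *first* and another as *second*. Add a top node above the root, annotated with a start rule whose only slot is plain and holds the axiom. The result is a *marked derivation*.

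The *route* of an inner node $x$ starts at $x$, takes the second edge, and then takes first edges until it reaches a leaf. The route of a leaf is the leaf itself. The leaf at the end of the route of $x$ *owns* the edge above $x$.

For a set $X$ of leaves, let $t|X$ consist of the edges owned by $X$ and their ends. Let $\partial X$ be the set of nodes incident both with an edge owned by $X$ and with an edge not owned by $X$.

**Lemma 1.** Each leaf owns at most two edges, and $|\partial X|\le4\,\mathrm{cr}(t,X)$.

*Proof.* By induction from the root, at most one route enters any node from its parent. So each node lies on at most two routes, which proves the first claim.

Let $Z$ be a set of $\mathrm{cr}(t,X)$ nodes that meets all paths from $X$ to the other leaves. If $y\in\partial X$, then two of the routes starting at $y$ or at its children end on different sides. Hence the route of $y$ or of one of its children meets $Z$. At most $2|Z|$ routes meet $Z$, and each accounts for at most two nodes $y$. ∎

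By Theorem 1, there is a constant $c$ such that $|\partial X|\le c$ whenever $X$ has order at most $m$. The next definition describes the objects $t|X$ without reference to $t$.

**Definition 4.** A *fragment* over an $m$-graph or environment $H$ consists of:

- A *shape*. This is a directed graph without isolated nodes, whose nodes include the vertices of $H$. It has node labels and edge marks as in a marked derivation, an owner in $V(H)$ for each edge, and a list of at most $c$ distinct *boundary* nodes outside $V(H)$.
- An annotation of the nodes by rules and of the edges by slots. These agree with the labels and with each other as in a derivation, and no node uses a plain slot twice.

The *vector* of a node counts its lower edges in each slot, modulo the exponent if the slot is starred. It is *complete* if it is 1 on plain slots and 0 on starred slots. We require the vectors of all non-boundary nodes to be complete.

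The *signature* of a fragment consists of the MSO type of $H$ together with the shape, and of the rules and vectors of the boundary nodes.

Here the edges of the shape are elements of the structure, and the quantifier rank is fixed in the next proof. Types do not refer to the annotation, so their number is bounded. There are therefore $2^{O(n)}$ signatures.

We *glue* a fragment over $H$ to a fragment over an environment $K$ by identifying their boundary lists. The two fragments *match* if the result is a marked derivation of $K[H]$ in which the recorded owners are the true ones.

**Lemma 2.** Whether two fragments match depends only on their signatures.

*Proof.* One MSO sentence, independent of $\Gamma$, says that the glued shape is a marked parse tree with value $K[H]$ and correct owners. Take its quantifier rank in Definition 4. By (L1), its truth depends only on the two types. The annotation is correct exactly when, at each boundary node, the two rules are equal and the two vectors add up to the complete one. ∎

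A signature is *useful* if it belongs to a fragment over an $m$-graph that matches some fragment. The *profile* $P(H)$ is the set of useful signatures of fragments over $H$. By Lemma 2, these are exactly the signatures of the fragments $t|V(H)$, where $t$ is a marked derivation of some graph $K[H]$ and the boundary lists $\partial V(H)$ in any order.

**Theorem 2.** The language of a regular grammar is recognizable.

*Proof.* Suppose that $P(H)=P(H')$ and that $K[H]$ has a marked derivation $t$. Some fragment over $H'$ has the signature of $t|V(H)$. By Lemma 2 it matches $t|V(K)$, so $K[H']\in L(\Gamma)$. By symmetry, $H\equiv_{L(\Gamma)}H'$. There are finitely many profiles for each $m$. ∎

No other formats have this guarantee.

**Corollary 1.** Let $|\Sigma|\ge3$. A grammar $U$ is regular if and only if every grammar that conforms to $U$ has a recognizable language.

*Proof.* One direction is Theorem 2. If $U$ is not regular, consider the trees built in the proof of "3 ⇒ 1" of Theorem 1. In each repeated piece, label one vertex of $X$ by $a$ and one vertex outside $X$ by $b$. Give all remaining vertices a third label. These trees are generated by a grammar that conforms to $U$, with one nonterminal for each node of the fixed pieces.

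All graphs of its language have as many $a$'s as $b$'s. The sets $X$ have order at most $k^22^k$, and contain arbitrarily many $a$'s and no $b$. They therefore give infinitely many inequivalent $k^22^k$-graphs. ∎

**Lemma 3.** If the $m$-graphs have $Q$ distinct profiles, then a recognizer of width $m$ for $L(\Gamma)$ with at most $Q$ elements can be built in time $Q^{O(1)}2^{O(n)}$.

*Proof.* We define a nondeterministic automaton on terms of width $m$. It assembles a fragment over the value of its input and keeps only the signature.

- At a constant, it chooses a fragment with at most two edges.
- At a recolouring, it updates the type.
- At a join, it identifies some boundary nodes of one fragment with boundary nodes of the other that carry the same rules. It then removes from the boundary some of the *identified* nodes, and lists the remaining boundary nodes in any order. The result must be a fragment.

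It accepts when the fragment matches the empty fragment over the empty environment. By (L1), each step can be performed on signatures, so the automaton can be built in time $2^{O(n)}$.

On a term with value $H$, every state reached is the signature of a fragment over $H$. Conversely, every element of $P(H)$ is reached. Indeed, let $t$ be a marked derivation of $K[H]$. The vertex set $X$ of each subterm has order at most $m$ in $K[H]$, so the fragments $t|X$ form a run. In particular, the term is accepted if and only if $H\in L(\Gamma)$.

Let $W$ be the set of states that occur in accepting runs. An accepting run assembles a marked derivation $t$ with correct owners. At a subterm with vertex set $X$, it has therefore assembled $t|X$. The boundary there is exactly $\partial X$, since a node leaves the boundary only when it is identified. So all states in $W$ are useful.

Restrict the automaton to $W$. The set of states reached on a term with value $H$ is now $P(H)\cap W$, which depends only on $H$. The reachable part of the subset construction is the required recognizer. ∎

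## 4 Regularity of Recognizable Sets

A CMSO *transduction* guesses finitely many vertex sets as parameters, tests them by a CMSO sentence, and defines its output by CMSO formulas in a fixed number of copies of the input. Each output element thus has an *origin* in the input. A *clique-width expression* is an unordered tree built from coloured vertices, recolourings, edge additions, and unions or joins of any arity.

**Theorem 3** (Siebertz [18, Theorem 2.2])**.** For each $k$ there are a number $w$ and a CMSO transduction with the following property. Every unlabelled graph $G$ of clique-width at most $k$ has an output, and every output on $G$ is a clique-width expression with $w$ colours whose value is isomorphic to $G$.

We do not assume that the isomorphism is given by the origins. This is the reason for the cycles in the next proof.

**Lemma 4.** For each $k$ there are a number $w$ and a tame set of parse trees of width $w$ whose values include all graphs of clique-width at most $k$.

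*Proof.* Given $G$, form an unlabelled graph $G^+$ by attaching to each vertex $v$ a pendant vertex and a cycle. The cycle consists of $v$ and a new path $Q_v$ with $n_v$ vertices, where the $n_v$ are distinct and large. The paths $Q_v$ are the components of the subgraph induced by the vertices of degree 2.

The clique-width of $G^+$ is bounded in terms of $k$, whatever the $n_v$. Apply Theorem 3 for this bound, take an output $e$ on $G^+$, and identify its value with $G^+$. Let $o:V(G^+)\to V(G^+)$ send each leaf of $e$ to its origin. The parent relation of $e$ and the adjacency of its leaves are defined in the input by fixed CMSO formulas with parameters.

*(a) For each $v$, some $p\in Q_v$ has $o(p)\in Q_v$.* Suppose not. Since $n_v$ is large, the input path $Q_v$, with its parameters and ends, has the same type as a shorter path. Replacing it gives a graph $G'$ in which no component of degree-2 vertices has size $n_v$. By (L1), with a large enough rank, $G'$ has an output $e'$ that agrees with $e$ on the following properties of elements whose origins are outside $Q_v$:

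- being a leaf, and being adjacent leaves;
- having degree 2 in the value;
- having a neighbour whose degree is not 2.

So the $n_v$ leaves that form $Q_v$ in the value of $e$ still form a component of degree-2 vertices in the value of $e'$. This value is isomorphic to $G'$, a contradiction.

Now let $X\subseteq V(G)$ have order at most $m$. Let $X^+$ consist of $X$ and everything attached to it. It has order at most $m+1$ in $G^+$. Put $Y=o^{-1}(X^+)$.

*(b) The order of $Y$ and $\mathrm{cr}(e,Y)$ are bounded in terms of $k$ and $m$.* Call a node of $e$ *inside* if its origin is in $X^+$. By (L1), the inside nodes fall into boundedly many classes, such that nodes of one class have the same parent, children and adjacent leaves among the outside nodes. This bounds the order of $Y$.

Consider the upper ends of the tree edges that have exactly one end inside. An outside upper end is the parent of a whole class. An inside upper end is alone in its class, because parents are unique. So there are boundedly many upper ends, and they separate $Y$ from the other leaves.

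*(c) The sets $X$ and $Y\cap V(G)$ differ in boundedly many vertices.* In each attached cycle that meets both $Y$ and its complement, choose an edge leaving $Y$. The ends in $Y$ of these edges have distinct neighbourhoods outside $Y$, since different cycles are adjacent only at vertices of $G$. So the number of such cycles is at most the order of $Y$. For any other $v$, and $p$ as in (a),
$$v\in Y\iff p\in Y\iff v\in X.$$

Finally, delete from $e$ the leaves outside $G$ and the subtrees left empty, suppress the nodes with one child, and restore the vertex labels. At each remaining node, the adjacency of leaves below different children is a symmetric function of their colours. So we obtain a parse tree $t$ of width $w$ for $G$. Disjoint paths in $t$ lift to disjoint paths in $e$, and moving one leaf to the other side changes a crossing number by at most 1. By (b) and (c), $\mathrm{cr}(t,X)$ is bounded in terms of $k$ and $m$. ∎

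**Theorem 4.** For each $k$ there is a regular format $U_k$ such that every recognizable set of graphs of clique-width at most $k$ is generated by a grammar that conforms to $U_k$. Hence the regular grammars generate exactly the recognizable sets of bounded clique-width.

*Proof.* Take $w$ from Lemma 4. Let $c'$ bound the crossing numbers of the sets of order at most $w^22^w$ in the trees given by that lemma. Let $R$ be the set of *all* parse trees of width $w$ that satisfy this one bound. Then $R$ is MSO-definable, so it has a counting automaton.

A counting automaton can be turned into a grammar with the same trees. Add to each state the sort of the value, assume $\theta\ge2$, and take the states as nonterminals. Leaf transitions become rules directly. For each inner label and each vector $(n_q)$ indexed by the states, with all $n_q<\theta+\pi$ and $\sum_q n_q\ge2$, create one rule. It has $n_q$ plain slots for each $q$, and a starred slot $(q^\pi)^*$ whenever $n_q\ge\theta$. Its left-hand side is the target of the transition. Take the accepting states as axioms and remove useless nonterminals.

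Let $U_k$ be the grammar obtained from $R$. It is regular by condition 3 of Theorem 1.

Let $L$ be recognizable, of clique-width at most $k$. The $\equiv_L$-classes of $w$-graphs form a finite commutative semigroup under each join. So a counting automaton computes the class of the value of a parse tree. Its product with the automaton for $R$ gives a grammar for the trees in $R$ whose values are in $L$. This grammar conforms to $U_k$, and it generates all of $L$ by Lemma 4.

The last statement now follows from Theorem 2. ∎

By [18, Section 9.4], these are also the CMSO-definable sets of bounded clique-width.

## 5 An Exponential Bound on the Cardinality of the Recognizer

We return to the setting of Section 3.3. A profile is a subset of a set of size $2^{O(n)}$, which gives only a doubly exponential bound. The cause is the vectors at the boundary nodes. We write each $m$-graph as a join of pieces for which only polynomially many vectors matter, and then count the possible joins.

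### 5.1 Loose Sets

A nonempty set $D$ of vertices of an $m$-graph $H$ is *loose* if each $v\in D$ has a set $\beta(v)\subseteq[m]$ such that
$$v\sim w\iff\mathrm{col}(w)\in\beta(v)\qquad\text{for all }w\in V(H)\setminus D.$$
Choose a family of pairwise disjoint loose sets with as many members as possible, and fix $\beta$ on each member. The *palette* of a member is the set of its pairs $(\mathrm{col}(v),\beta(v))$. Discard the members whose palette belongs to fewer than three members. At most $d_0=2\cdot2^{m2^m}$ are discarded.

Let $D_1,\dots,D_q$ be the remaining members, and let $D_0$ be the rest of $V(H)$, omitted if empty. By the choice of the family, no $D_i$ contains more than $d_0$ pairwise disjoint loose sets.

The *fine colour* of $v$ is $(\mathrm{col}(v),\beta(v))$ if $v\notin D_0$, and $(\mathrm{col}(v),\bot)$ otherwise. There are $M=m(2^m+1)$ fine colours, and they determine adjacency between different sets $D_i$. Let $H_i$ be the $M$-graph induced on $D_i$. For a suitable symmetric relation $F$, the graph $H$ is a recolouring of
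$$H_0\otimes_F H_1\otimes_F\dots\otimes_FH_q.$$

Fix a marked derivation $t$ of a graph $K[H]$. Call $D_0,\dots,D_q$ and $V(K)$ the *blocks*. Two vertices of the same fine colour have the same neighbours outside their blocks.

**Lemma 5.** Suppose that two siblings in $t$ have values of the same sort, with vertex sets $Y$ and $Y'$. If $Y\subseteq D_i$ and $Y'$ is contained in another block, then $Y$ is loose.

*Proof.* Let $v\in Y$. Choose $v'\in Y'$ whose colour in the second value is the colour of $v$ in the first. Then $v$ and $v'$ have the same neighbours outside $Y\cup Y'$. Below, $\mathrm{col}$ is the colouring of $H$.

*Case $i\ge1$.* Let $w\in D_i\setminus Y$. At least three members have the palette of $D_i$. So some vertex $w^*$ with the fine colour of $w$ lies outside the blocks of $Y$ and $Y'$. Then
$$v\sim w\iff v'\sim w\iff v'\sim w^*\iff v\sim w^*\iff\mathrm{col}(w)\in\beta(v).$$
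For $w\in V(H)\setminus D_i$, the same conclusion holds because $D_i$ is loose. So $Y$ is loose, with the same $\beta$.

*Case $i=0$ and $Y'\subseteq V(K)$.* The set $N(v')$ serves as $\beta(v)$.

*Case $i=0$ and $Y'\subseteq D_j$.* By the first case, $Y'$ is loose with the given $\beta$. Hence $v\sim w\Leftrightarrow\mathrm{col}(w)\in\beta(v')$ for all $w\in V(H)\setminus(Y\cup Y')$. For $w\in Y'$, take $w^*$ of the same fine colour outside $D_0\cup D_j$. Then $v\sim w\Leftrightarrow v\sim w^*$, so the equivalence holds for $w$ as well. ∎

Let $B$ be the set of nodes of $t$ that are incident with edges owned by different blocks. Every union $X$ of blocks has order at most $M+2^m$, so $|\partial X|$ is bounded, by Theorem 1 and Lemma 1. Each node of $B$ belongs to $\partial X$ for at least half of these unions. By averaging, $|B|\le b$ for a constant $b$.

Consider fragments over $M$-graphs with up to $b$ boundary nodes, which carry distinct *names* from $[b]$. Call the signature of such a fragment *light* if the following holds for each boundary node and each sort $\gamma$. On the slots whose nonterminals have sort $\gamma$, the vector is either a sum of at most $d_0+b$ unit vectors, or the complete vector minus such a sum.

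There are $n^{O(1)}$ light signatures. Each of them has boundedly many nonzero entries in starred slots, because the complete vector is zero there.

**Lemma 6.** For any naming of $B$, each fragment $t|D_i$ has a light signature.

*Proof.* Let $y\in\partial D_i\subseteq B$. Call a child of $y$ *pure* if its subtree contains no node of $B$. At most $b$ children are not pure. For a pure child, a single block contains all leaves below it and owns the edge above it.

Fix a sort $\gamma$. Suppose that some pure child of sort $\gamma$ belongs to a block other than $D_i$. By Lemma 5, the pure children of sort $\gamma$ that belong to $D_i$ give disjoint loose sets, so there are at most $d_0$ of them. Thus $D_i$ owns at most $d_0+b$ edges in slots of sort $\gamma$ at $y$.

Otherwise, the other blocks together own at most $b$ such edges. Since the vector of $y$ in $t$ is complete, the second alternative in the definition holds. ∎

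### 5.2 The Main Result

We use the following count.

**Lemma 7** (Bozga, Iosif and Zuleger [6, Section 4.1])**.** Consider the commutative semiring with idempotent addition generated by $p$ variables. Suppose that each variable $s$ is subject to one relation, either $s^{e_s}=0$ or $s^{e_s}=1$, where $2\le e_s\le e$. Then the products of sums of variables take $2^{O(p^3e^2)}$ distinct values.

An element of this semiring is a set of *reduced* monomials, in which each $s$ has degree less than $e_s$.

**Theorem 5.** Fix a regular format $U$ and a number $m$. For each grammar $\Gamma$ of size $n$ that conforms to $U$, the relation $\equiv_{L(\Gamma)}$ has $2^{n^{O(1)}}$ classes on $m$-graphs. A recognizer of width $m$ for $L(\Gamma)$ can be built in time $2^{n^{O(1)}}$.

*Proof.* By the proof of Theorem 2 and by Lemma 3, it suffices to count the profiles.

Fix $F$ and an assignment $\alpha$ of rules to the names in $[b]$. Two named fragments that agree with $\alpha$ can be *multiplied*, provided that they use no common plain slot at a common name. We join their graphs by $\otimes_F$ and identify the nodes with equal names. This adds the vectors and, by (L1), multiplies the types in a commutative semigroup of bounded size. Choose constants $\theta\ge1$ and $\pi\ge2$ such that $\tau^{\theta+\pi}=\tau^\theta$ for all types $\tau$ and all $F$.

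Decompose $H$ as in Section 5.1. Let $\Lambda_i$ be the set of light signatures of fragments over $H_i$ that agree with $\alpha$. Let $\Pi_\alpha$ be the set of all defined products $\sigma_0\cdots\sigma_q$ with $\sigma_i\in\Lambda_i$.

*The sets $\Pi_\alpha$ determine $P(H)$.* Take a member of some $\Pi_\alpha$ and forget the second components of the fine colours. Remove from the boundary some nodes with complete vectors, and list the rest. If the result is useful, it belongs to $P(H)$, being the signature of a fragment over $H$. Every member of $P(H)$ arises in this way, because $t|V(H)$ is the union of the fragments $t|D_i$, whose signatures are light by Lemma 6.

*Each $\Pi_\alpha$ has $2^{n^{O(1)}}$ possible values.* For each light signature $\sigma$, introduce two variables $s_\sigma$ and $u_\sigma$, with relations
$$s_\sigma^{\theta+1}=0,\qquad u_\sigma^{\pi_\sigma}=1.$$
Here $\pi_\sigma$ is $\pi$ times the product of the exponents of the starred slots in which $\sigma$ has a nonzero entry. By lightness, $\pi_\sigma=n^{O(1)}$.

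For a set $\Theta$ of types, let $\Lambda_i^\Theta$ consist of those $\sigma\in\Lambda_i$ whose type is in $\Theta$ and whose vectors vanish on all plain slots. Define
$$E_\Theta=\prod_{i}\Big(\sum_{\sigma\in\Lambda_i}s_\sigma+\sum_{\sigma\in\Lambda_i^\Theta}u_\sigma\Big).$$
Call a reduced monomial of $E_\Theta$ *good* if, for each $\tau\in\Theta$, the variables $s_\sigma$ with $\sigma$ of type $\tau$ have total degree at least $\theta$.

A monomial arises from a choice of one variable in each factor, hence from a sequence $\sigma_0,\dots,\sigma_q$. A good monomial determines the product of any such sequence, and whether this product is defined, for three reasons:

- The plain entries come only from the variables $s_\sigma$, whose degrees are known exactly.
- The starred entries do not change when $\pi_\sigma$ occurrences of $\sigma$ are removed.
- The multiplicity of a type outside $\Theta$ is known exactly. That of a type in $\Theta$ is at least $\theta$ and is known modulo $\pi$.

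Conversely, take a defined product $\sigma_0\cdots\sigma_q$. For each $\sigma$, choose $s_\sigma$ at its first $\theta$ occurrences and $u_\sigma$ at the others. Let $\Theta$ consist of the types of the signatures that occur more than $\theta$ times. These signatures vanish on plain slots, since they occur at least twice. So this choice gives a good monomial of $E_\Theta$.

Thus $\Pi_\alpha$ is determined by $F$ and the boundedly many values $E_\Theta$. By Lemma 7, each of these has $2^{n^{O(1)}}$ possibilities. There are $n^{O(1)}$ assignments $\alpha$, so there are $2^{n^{O(1)}}$ profiles. ∎

## 6 Decision Problems

All constants in Section 3 are computable from $U$ and $m$. Taking $U=\Gamma$, we can therefore compute recognizers for every regular grammar, so the two problems below are decidable without any restriction on the format. For a fixed format, they have the same complexity as for tree automata.

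**Theorem 6.** For every regular format $U$ and every $m$, the following problems are in EXPTIME:

1. Given grammars $\Gamma_1,\dots,\Gamma_r$ that conform to $U$, is $L(\Gamma_1)\cap\dots\cap L(\Gamma_r)$ empty?
2. Given an arbitrary grammar $\Gamma_1$ of width $m$ and a grammar $\Gamma_2$ that conforms to $U$, is $L(\Gamma_1)\subseteq L(\Gamma_2)$?

For a suitable fixed alphabet, both problems are EXPTIME-complete already for $m=3$ and a format of width 3.

*Proof.* (1) Let $k$ be the width of $U$. By Theorem 5, the product of the recognizers of width $k$ can be built in exponential time. The intersection is nonempty exactly when the subalgebra generated by the constants contains a tuple of accepting elements.

(2) Build a recognizer of width $m$ for $L(\Gamma_2)$. For each nonterminal of $\Gamma_1$, compute the images of the graphs that it derives, by a least fixed point iteration. This takes time polynomial in the sizes of $\Gamma_1$ and of the recognizer. Inclusion holds exactly when all elements obtained for the axioms are accepting.

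Both problems are EXPTIME-hard for tree automata [10, Theorems 1.7.5 and 1.7.7]. By the usual coding, they remain so over one binary symbol and two constants. Represent a term by its syntax tree, viewed as a graph in which each vertex is labelled by its symbol and its position: root, left or right. This representation is injective.

Give the root of a subterm colour 2 and its other vertices colour 3. A binary transition becomes a rule
$$x\to\rho_f(y\otimes_Sx_1\otimes_Sx_2),$$
where $y$ derives a vertex of colour 1, $S=\{(1,2),(2,1)\}$, $f(1)=2$ and $f(2)=f(3)=3$. The nonterminals $x,x_1,x_2$ record a state, a position and a sort. This translation is polynomial, and all its results conform to the grammar obtained from the one-state automaton that accepts every term.

That grammar has no starred slots. The vertices of each of its loops induce a connected graph, so a split would separate two adjacent vertices. Their copies would then have unbounded degree, whereas all degrees are at most 3. Hence this format is regular. ∎

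The disjoint union of two regular grammars is regular. So the formats $U_k$ of Theorem 4 can be chosen to include the format used in the lower bound.

## 7 Conclusions

A set of graphs of bounded clique-width is recognizable exactly when it has a grammar in which no recursion grows two independent parts of the graph. The condition is decidable, one rule format suffices for each bound on the clique-width, and within a format the translation into finite algebras costs one exponential. Our formats $U_k$ come from a logical construction and are large. It remains open to find small explicit formats, and to determine how the degree of the polynomial in Theorem 5 must grow with the width.
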